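\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\newcommand{\m}{^{-1}}
\newcommand{\ov}{\overline}
\newcommand{\F}{\mathbb F}
\newcommand{\Oct}{\mathbb O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\nuc}{\operatorname{Nuc}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{The Hall--Paige conjecture for Moufang loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiplication table of a finite group has a transversal if and only if the Sylow $2$-subgroups of the group are trivial or noncyclic. This was conjectured by Hall and Paige and proved by Wilcox, Evans and Bray. We prove that the same criterion holds for all finite Moufang loops.

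The proof uses the control that inner mappings exert over the blocks of a Moufang table. This reduces the problem to two families of loops, built from split octonions and from finite simple groups. As a byproduct, we obtain a generalized Bhaskar Rao design $\mathrm{GBRD}(4,3,|G|;G)$ for every group $G$ of even order.
\end{abstract}

\maketitle

We determine which finite Moufang loops have a complete mapping. A \emph{complete mapping} of a loop $Q$ is a permutation $\theta$ of $Q$ such that $x\mapsto x\theta(x)$ is also a permutation. Equivalently, it is a transversal of the multiplication table of $Q$.

Hall and Paige \cite{HP} conjectured that a finite group has a complete mapping if and only if its Sylow $2$-subgroups are trivial or noncyclic, and they settled the solvable case. The proof was completed more than fifty years later by Wilcox \cite{Wilcox}, Evans \cite{Evans} and Bray \cite{Bray}.

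Pula \cite{Pula} proposed to study the conjecture in wider varieties of loops. He isolated a necessary condition that makes sense in every finite loop $Q$: there is no normal subloop $N$ of odd order such that $Q/N$ is a nontrivial cyclic $2$-group. To our knowledge, it has remained open whether this condition is sufficient in Moufang loops, even in the solvable ones or in the simple ones. We prove that it is sufficient in all finite Moufang loops, cf.~Theorem \ref{Th:Main}.

Our starting point is an idea of Dr\'apal and Vojt\v{e}chovsk\'y \cite{DV}, who used it to study abelian congruences. A block of the multiplication table over a normal subloop is governed by an operation $xu\m\cdot uy$. When $u$ is a cube, this operation is the original one transported by an inner mapping. Inner mappings are semiautomorphisms, and on suitable subloops a semiautomorphism is forced to respect products. Since every $2$-element is a cube, the idea is well suited to the cyclic $2$-extensions that arise in our problem. Together with triality, it shows that a minimal counterexample is, modulo a cyclic $2$-group, either a loop of split octonions or the Chein loop $M(G,2)$ of a simple group $G$, cf.~Proposition \ref{Pr:Types}.

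The Chein loops are the main difficulty, because the index two argument for groups \cite[Proposition 11]{Wilcox} depends on associativity. In fact, a transversal of $M(G,2)$ is the same thing as a generalized Bhaskar Rao design $\mathrm{GBRD}(4,3,|G|;G)$. The existence of these designs for all groups of even order is a case of a conjecture discussed in \cite{ACPP}. It was known for several classes of solvable groups, cf.~\cite{ACNP1,ACNP2}, and it is established in general in Corollary \ref{Cr:GBRD}. Probabilistic methods for such problems \cite{MP} need $|G|$ to be large. We instead extend the double coset method of \cite{HP,Wilcox} from one group table to four tables glued along a tetrahedron, cf.~Propositions \ref{Pr:Cone} and \ref{Pr:Odd}.

Section \ref{Sc:Background} contains background material and Section \ref{Sc:Minimal} the reduction. The octonion loops are treated in Section \ref{Sc:Paige}, and the Chein loops in Sections \ref{Sc:Tetra} and \ref{Sc:Simple}. The proof relies on the Hall--Paige conjecture for groups, on the classification of finite simple groups, and on published subdegrees of sporadic groups.

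\section{Background on Moufang loops and transversals}\label{Sc:Background}

All loops and graphs are finite.

\subsection{Multiplication tables of Moufang loops}

See \cite{Bruck} for the basic theory. We write $L_x$, $R_x$ for the translations, and we put $T_x=R_x\m L_x$ and $L_{x,y}=L_{xy}\m L_xL_y$. Moufang loops are diassociative, their loop isotopes are Moufang, and the order of an element divides the order of the loop. Every inner mapping $f$ is a \emph{semiautomorphism}, that is, $f(1)=1$ and $f(xyx)=f(x)f(y)f(x)$. It therefore preserves powers and orders. The nucleus is normal, and if $Q/\nuc(Q)$ is cyclic then $Q$ is a group.

The rows, columns and symbols of the table of $Q$ form three \emph{classes} of \emph{lines}. A \emph{triple} consists of a row $x$, a column $y$ and the symbol $xy$. A set of triples \emph{covers} a set of lines if it uses each of these lines exactly once and uses no other line. A \emph{transversal} is a set of triples that covers all lines. For $N\unlhd Q$, the subsquares lying over the triples of $Q/N$ are the \emph{blocks} of $N$.

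\begin{lem}[\cite{DV}]\label{Lm:DV}
In a Moufang loop $Q$ put $x\circ_uy=xu\m\cdot uy$. Then:
\begin{enumerate}
\item[(i)] $x\circ_{a^3}y=T_a\m(T_a(x)T_a(y))$,
\item[(ii)] every inner mapping restricts to an automorphism on every abelian normal subgroup of odd order,
\item[(iii)] $s(ux)\cdot ys=su\cdot(x\circ_uy)s$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) and (ii) see \cite[Proposition 1.9, Lemma 4.2]{DV}. Part (iii) is extracted from the proof of \cite[Theorem 4.3]{DV}. We have $ux\cdot y=u(x\circ_uy)$, and hence $s(ux)\cdot ys=s(u(x\circ_uy))s=su\cdot(x\circ_uy)s$.
\end{proof}

\begin{cor}\label{Cr:Blocks}
Let $N$ be a normal subloop of a Moufang loop. Every block of $N$ is isotopic to a Moufang loop $(N,\circ_u)$, in which powers are the same as in $N$.
\end{cor}
\begin{proof}
Lemma \ref{Lm:DV}(iii) gives the isotopy for the block $(su)N\times sN$. The loop $(N,\circ_u)$ is a subloop of a loop isotope, and $x^i\circ_ux^j=x^{i+j}$ by diassociativity.
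\end{proof}

\begin{lem}\label{Lm:Group}
Let $Q$ be a Moufang loop and $Z\unlhd Q$ a cyclic $2$-group. If $Q/Z$ is a group and $Q/Q'$ is cyclic, then $Q$ is a group.
\end{lem}
\begin{proof}
Let $Z\ne1$. The subgroup $Z_1\le Z$ of order $2$ is fixed by all inner mappings, so it is central. By induction, $Q/Z_1$ is a group. For fixed $x,y$ we thus have $L_{x,y}(w)=w\nu(w)$ with $\nu:Q/Z_1\to Z_1$. As $L_{x,y}$ is a semiautomorphism, $\nu(twt)=\nu(w)$. In any group,
\begin{equation}\label{Eq:Comm}
    (st)\m\cdot s(twt)s\cdot(st)\m=w\cdot tst\m s\m.
\end{equation}
Hence $\nu$ is trivial on $Q'$, which means $Q'\le\nuc(Q)$.
\end{proof}

\subsection{Good and bad loops}

Adapting the terminology of \cite{Wilcox}, we call a Moufang loop $Q$ \emph{bad} if $|Q|$ is even and $Q$ has an element whose order is the $2$-part $|Q|_2$ of $|Q|$. Otherwise $Q$ is \emph{good}. A good loop of even order is \emph{very good}. A Moufang loop of odd order has the transversal $\{(x,x,x^2)\}$.

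\begin{thm}[\cite{HP,Wilcox,Evans,Bray}]\label{Th:HP}
Every good group has a transversal.
\end{thm}

\begin{lem}\label{Lm:Bad}
Let $Q$ be a Moufang loop, $N\unlhd Q$, and let $O(Q)$ be the set of elements of odd order in $Q$.
\begin{enumerate}
\item[(i)] If $Q$ is bad then $O(Q)\unlhd Q$, the quotient is cyclic of order $|Q|_2$, and $Q$ has no transversal. If $N$ is bad then $O(N)\unlhd Q$.
\item[(ii)] If $N$ or $Q/N$ is very good, so is $Q$.
\item[(iii)] If $|N|$ is odd and $Q/N$ is bad, then $Q$ is bad.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The Moufang identity $L_{xy}R_x=R_xL_xL_y$ shows that $x\mapsto\operatorname{sgn}L_x$ is a homomorphism. If $|c|=|Q|_2>1$ then $L_c$ is odd. The kernel contains $O(Q)$ and $c^2$, so by induction $O(Q)$ is a subloop of index $|Q|_2$. Both normality claims hold because inner mappings preserve orders. Now let $\chi:Q\to\mathbb Z_{2^a}$ be the quotient map. Then $\sum_x\chi(x)=2^{a-1}\ne0$, whereas summing $\chi(x)+\chi(y)=\chi(xy)$ over a transversal would make this sum zero.

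(ii) If $|c|=|Q|_2$ then $|cN|=|Q/N|_2$ and $|\langle c\rangle\cap N|=|N|_2$. Part (iii) is clear.
\end{proof}

\subsection{Reflections and triality}

We use the geometric form of triality, cf.~\cite{Hall,NV}. The \emph{reflections} of a Moufang loop $Q$ in the row $a$, the column $a$ and the symbol $a$ send a triple $(x,y,z)$ to
\begin{equation}\label{Eq:Refl}
    (ax\m a,\ a\m z,\ ay),\qquad(za\m,\ ay\m a,\ xa),\qquad(ay\m,\ x\m a,\ az\m a),
\end{equation}
respectively. The reflection $\sigma_\ell$ in a line $\ell$ permutes the lines, swaps the two classes not containing $\ell$, and fixes precisely the triples on $\ell$. Let $\Gamma=\Gamma(Q)$ be the group generated by all reflections and $\Gamma^0$ the subgroup preserving every class. Then $g\sigma_\ell g\m=\sigma_{g\ell}$ for $g\in\Gamma$. The three reflections through any triple generate a group $\Sigma\cong S_3$, we have $\Gamma=\Gamma^0\rtimes\Sigma$, and $(\Gamma^0,\Sigma)$ is a group with triality. If $N\unlhd Q$ then $\Gamma(Q)$ permutes the cosets of $N$ and maps onto $\Gamma(Q/N)$.

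\begin{thm}[Doro \cite{Doro}, Liebeck \cite{Liebeck}]\label{Th:Doro}
Let $A\le\Gamma^0$ be a minimal normal subgroup of $\Gamma$. The orbits of $A$ in each class are the cosets of a normal subloop $N_A\ne1$.
\begin{enumerate}
\item[(i)] If $A$ is abelian then $N_A$ is an elementary abelian group. Otherwise $N_A$ is a direct product of nonabelian simple loops.
\item[(ii)] Let $F$ be a nonabelian simple factor of $A$. Either all three reflections in $\Sigma$ normalize $F$, or exactly one does, and that one centralizes $F$.
\item[(iii)] If $A$ is nonabelian simple then $A\cong P\Omega_8^+(q)$, the action of $\Sigma$ is conjugate to that of the standard graph automorphisms, and $N_A$ is the Paige loop $M^*(q)$.
\end{enumerate}
\end{thm}

\subsection{Matchings}

By K\"onig's Theorem, a $k$-regular bipartite graph splits into $k$ perfect matchings. A connected vertex-transitive graph of even order has a perfect matching \cite[Theorem 3.5.1]{GR}. A \emph{pairing} is a partition into sets of size two. Any two pairings of a set have a \emph{common section}, a subset that meets every pair of both exactly once, since their union is a bipartite graph.

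\section{The structure of a minimal counterexample}\label{Sc:Minimal}

Until the end of Section \ref{Sc:Simple}, $Q$ is a good Moufang loop without a transversal, of least possible order. Then $|Q|$ is even and $Q$ is not a group.

\begin{lem}\label{Lm:Subsquare}
Let $N\unlhd Q$ and let $X$ be a proper subsquare of $Q/N$ isotopic to a very good Moufang loop. Then the preimage of $X$ in $Q$ has a transversal.
\end{lem}
\begin{proof}
The preimage is isotopic to a subloop $L$ of a loop isotope of $Q$, and $L$ has a quotient $\ov L$ isotopic to $X$. By minimality, $X$ has a transversal. By Lemma \ref{Lm:Bad}, first $\ov L$ and then $L$ is very good, so minimality applies to $L$.
\end{proof}

\begin{lem}\label{Lm:Normal}
Let $N\unlhd Q$. Either $N$ is a cyclic $2$-group, or $N$ is very good and $Q/N$ is a cyclic $2$-group. (The trivial group is allowed in both cases.)
\end{lem}
\begin{proof}
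Let $1\ne N\ne Q$. If $N$ is good then all its blocks have transversals, by Corollary \ref{Cr:Blocks} and minimality. Then $Q/N$ has no transversal, so it is bad, and $|N|$ is even by Lemma \ref{Lm:Bad}(iii). In particular, $Q$ has no nontrivial normal subloop of odd order. If $N$ is bad, it follows that $O(N)=1$ and $N$ is a cyclic $2$-group.

Suppose that $N$ is very good and that $B=Q/N$ is not a $2$-loop, with $N$ maximal subject to this. By Lemma \ref{Lm:Bad}(ii), every nontrivial normal subloop of the bad loop $B$ has $2$-power index, so it contains $V=O(B)\ne1$. The loop $B$ is solvable by Glauberman's Odd Order Theorem \cite{Glauberman}. Hence $V$ is elementary abelian by Theorem \ref{Th:Doro}(i).

Let $C=\langle c\rangle\le B$ have order $|B|_2$. Every $u\in C$ is a cube, so $x\circ_uy=xy$ for $x,y\in V$ by Lemma \ref{Lm:DV}(i), (ii). Lemma \ref{Lm:DV}(iii) now gives $c^ix\cdot yc^j=c^i\cdot(xy)c^j$. Thus $B$ is the group $V\rtimes C$. The action of $C$ is faithful and irreducible, hence semiregular on $V\setminus1$. Consider the triples
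\begin{displaymath}
    (c_1vc_2\m,\ c_2vc_3\m,\ c_1v^2c_3\m),\qquad c_1,c_2\in C,\quad c_3=c_1c_2,
\end{displaymath}
where $v$ runs through representatives of the $C$-orbits on $V\setminus1$. Squaring permutes these orbits, so the triples cover the lines of $B$ outside $C$. Transversals of the corresponding blocks, together with a transversal of the very good preimage of $C$, form a transversal of $Q$, a contradiction.
\end{proof}

\begin{lem}\label{Lm:Not2}
The order of $Q$ is not a power of $2$.
\end{lem}
\begin{proof}
Otherwise $Q$ is centrally nilpotent \cite{GW}. Let $\Phi$ be its Frattini subloop. Since $Q$ is not generated by two elements, $Q/\Phi$ is elementary abelian of rank at least $3$, cf.~\cite[Chapter VI]{Bruck}. By Lemma \ref{Lm:Normal}, every normal subloop with a noncyclic quotient is cyclic. So the rank is $3$, $\Phi\ne1$, and $\langle\Phi,x\rangle=\langle x\rangle$ for all $x\notin\Phi$. Two elements independent modulo $\Phi$ then generate a noncyclic group of order at least $8$ whose maximal subgroups are cyclic, that is, a quaternion group of order $8$. Hence $|Q|=16$ and $Q$ is the octonion loop \cite{Chein}.

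Write $Q=\{\pm1,\pm e_1,\dots,\pm e_7\}$ with $e_ie_{i+1}=e_{i+3}$, indices modulo $7$. Here is a transversal:
\begin{displaymath}
\begin{array}{c|rrrrrrrr}
    x&1&e_1&e_2&e_3&e_4&e_5&e_6&e_7\\
    y&1&-1&e_3&-e_4&e_5&e_6&e_7&e_1\\
    xy&1&-e_1&e_5&-e_6&e_7&e_1&e_2&e_3\\ \hline
    x&-1&-e_1&-e_2&-e_3&-e_4&-e_5&-e_6&-e_7\\
    y&e_4&-e_5&-e_2&-e_1&-e_7&e_2&-e_3&-e_6\\
    xy&-e_4&e_6&-1&-e_7&-e_5&-e_3&e_4&-e_2
\end{array}
\end{displaymath}
This is a contradiction.
\end{proof}

Let $Z$ be a normal subloop of $Q$ of largest $2$-power order, and put $\ov Q=Q/Z$. By Lemmas \ref{Lm:Normal} and \ref{Lm:Not2}, $Z$ is cyclic and $\ov Q\ne1$. If $Z<N\unlhd Q$ then $N$ is very good, so $|N/Z|$ is even. Therefore:
\begin{equation}\label{Eq:Qbar}
\begin{gathered}
    \text{if $1\ne M\unlhd\ov Q$ then $|M|$ is not a prime power}\\
    \text{and $\ov Q/M$ is a cyclic $2$-group.}
\end{gathered}
\end{equation}

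Let $\Oct$ denote the split octonion algebra over $\F_q$. Recall that the \emph{Chein loop} $M(G,2)$ contains the group $G$ with index $2$, and that all its elements outside $G$ are involutions \cite{Chein}.

\begin{prop}\label{Pr:Types}
One of the following holds:
\begin{enumerate}
\item[(i)] (Paige type) the table of $\ov Q$ is isotopic to that of $M^*(q)$ or of $\Oct^*/\F_q^*$,
\item[(ii)] (Chein type) $\ov Q=M(G,2)$ for a nonabelian simple group $G$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Gamma=\Gamma(\ov Q)$ and let $A\le\Gamma^0$ be a minimal normal subgroup. By \eqref{Eq:Qbar}, every such $A$ is nonabelian, and $\ov Q=N_A\langle u\rangle$ for a $2$-element $u$. So $\Gamma$ is generated by $A$ and the reflections in the lines of $\langle u\rangle$. By \eqref{Eq:Refl}, these reflections are composed of $L_u$, $R_u$ and inversion, which generate a $2$-group. Hence $\Gamma^0/A$ is a $2$-group, and consequently $C_{\Gamma^0}(A)=1$.

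Fix a simple factor $F$ of $A$. Define $f_1,f_2,f_3:\ov Q\to\F_2$ to have value $1$ at $x$ if the reflection in the row, the column, or the symbol $x$, respectively, normalizes $F$. By Theorem \ref{Th:Doro}(ii),
\begin{displaymath}
    f_1(x)+f_2(y)+f_3(xy)=1.
\end{displaymath}
Hence each $f_i$ differs by a constant from one homomorphism $\chi:\ov Q\to\F_2$. Since $\Gamma$ preserves congruences and is transitive on the factors, $\chi$ does not depend on $F$.

Suppose that $\chi=0$ and exactly one $f_i$ equals $1$. Then $F$ is centralized by all reflections of one class, so it fixes all lines of that class. Such autotopisms consist of translations by nuclear elements, cf.~\cite[Lemma 1.3]{DV}. The same holds for the other factors. Thus $N_A\le\nuc(\ov Q)$ and $\ov Q$ is a group. It is nonabelian by \eqref{Eq:Qbar}, so $Q/Q'$ is cyclic by Lemma \ref{Lm:Normal}. By Lemma \ref{Lm:Group}, $Q$ is a group, a contradiction.

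Suppose that $f_1=f_2=f_3=1$. Then $A=F=P\Omega_8^+(q)$. As $\Gamma$ is generated by conjugates of a graph involution and $\Gamma^0/A$ is a normal $2$-subgroup of $\Gamma/A$, the group $\Gamma^0$ acts by inner-diagonal automorphisms. So $\Gamma$ is $A\Sigma$ or $\operatorname{Inndiag}(A)\Sigma$. The table can be recovered from $\Gamma$: the lines are the conjugates of an involution of $\Sigma$, and two lines $\sigma,\tau$ of different classes lie in the triple $\{\sigma,\tau,\sigma\tau\sigma\}$. The two groups belong to the two loops in (i), cf.~\cite{GZ}.

Finally suppose that $\chi\ne0$, with kernel $G$. A line whose reflection normalizes $F$ lies in a triple whose other two reflections do not, so this reflection centralizes $F$. Let $u\notin G$. Every factor of $A$ is then centralized by exactly one of the reflections in the rows $1$ and $u$. Their commutator centralizes $A$, so they commute, which means $u^2=1$. As this holds for all $u\notin G$, every such $T_u$ inverts $G$. Lemma \ref{Lm:DV} gives $ux\cdot y=u(yx)$ for all $u\notin G$ and $x,y\in G$. Hence
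\begin{displaymath}
    u(z\cdot yx)=(ux\cdot y)z=ux\cdot zy=u(zy\cdot x)
\end{displaymath}
for $x,y,z\in G$. So $G$ is a group and $\ov Q=M(G,2)$. Every $M\unlhd G$ is normal in $\ov Q$ with quotient $M(G/M,2)$, so $G$ is nonabelian simple by \eqref{Eq:Qbar}.
\end{proof}

\section{Loops of Paige type have transversals}\label{Sc:Paige}

Let $q$ be a power of the prime $p$. We write the elements of $\Oct$ as pairs of $2\times2$ matrices, with norm $\det a-\det b$ and product
\begin{displaymath}
    (a,b)(c,d)=(e,f)=(ac+\ov db,\ da+b\ov c),
\end{displaymath}
where the bar denotes the adjugate. For $g_1,g_2,g_3\in SL_2(q)$, the three maps
\begin{displaymath}
    (a,b)\mapsto(g_1ag_2\m,bg_3\m),\quad(c,d)\mapsto(g_2cg_3\m,dg_1\m),\quad(e,f)\mapsto(g_1eg_3\m,fg_2\m)
\end{displaymath}
form an autotopism $\Phi(g_1,g_2,g_3)$. For $0\ne\xi\in\F_q^2$ and $\nu\in\F_q^*$, let $C(\xi,\nu)$ consist of the $q^5$ octonions $(a,b)$ of norm $\nu$ in which $b$ has second row $\xi$. This set embeds in $\Oct^*/\F_q^*$, and we call its image a \emph{cell}.

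The octonions in which the second row of $b$ vanishes form a subalgebra $\mathbb P$, with the ideal $\mathbb I=\{(0,b)\in\mathbb P\}$. Let $U$ be the group of all autotopisms whose components are isometries acting trivially on $\mathbb I$, $\mathbb P/\mathbb I$ and $\Oct/\mathbb P$. It is a $p$-group, it preserves every $C(\xi,\nu)$, and it is normalized by every $\Phi(g_1,g_2,g_3)$.

\begin{lem}\label{Lm:Cells}
The rows $C(\xi,\nu)$, the columns $C(\eta,\nu')$ and the symbols $C(\zeta,\nu\nu')$ can be partitioned into $q^3$ subsquares isotopic to $(\F_q^2,+)$. Moreover, $U$ is transitive on the set $\cT$ of all triples formed by these lines.
\end{lem}
\begin{proof}
Using $\Phi$, we may assume $\xi=\eta=\zeta=(0,1)$. The triples in $\cT$ are then given by
\begin{displaymath}
    a=\mat ixlj,\quad b=\mat{\det a-\nu}s01,\quad c=\mat{1-j}ylk,\quad d=\mat{\det c-\nu'}t01,
\end{displaymath}
and we calculate
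\begin{gather*}
    e=\mat{i-\nu}{kx+iy+s-t}{l}{k-\nu'},\\
    f_{12}=((1-j)k-\nu')x-(ij-\nu)y+(1-j)s+jt.
\end{gather*}
For fixed $i,j,k,l$, the pair $(e_{12},f_{12})$ is the sum of a linear function of $(x,s)$ and a linear function of $(y,t)$, with determinants $\nu'$ and $\nu$. This is a subsquare isotopic to $(\F_q^2,+)$. The subsquares with $k=i+j$ form the desired partition.

A triple of $\cT$ is determined by $a$, the second column of $c$, $e_{12}$ and $s$. Let $n=(1,\lambda)\in\mathbb P$. The conjugate of $(L_n,R_n,L_nR_n)$ by $\Phi(g,1,1)$ lies in $U$ and acts on $\cT$ by
\begin{displaymath}
    a\mapsto a+g\lambda,\qquad c\mapsto c+\ov\lambda g,\qquad e\mapsto e+\lambda_{11}g.
\end{displaymath}
Every matrix is a sum of elements of $SL_2(q)$, so by composing we can realize these formulas for any matrix $g$. The matrix units $E_{11}$ and $E_{21}$ allow us to adjust $a$. Then $E_{22}$ adjusts the second column of $c$, and $E_{12}$ adjusts $e_{12}$. Finally, the automorphisms $(a,b)\mapsto(a,vb)$ with $v$ upper unitriangular lie in $U$ and adjust $s$.
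\end{proof}

\begin{prop}\label{Pr:Paige}
The loop $Q$ is not of Paige type.
\end{prop}
\begin{proof}
Suppose it is. The subloop determined by $\mathbb P$ is an extension of $\F_q^2$ by $PSL_2(q)$ or $PGL_2(q)$, hence very good. Its preimage is covered by Lemma \ref{Lm:Subsquare}. The remaining lines lie over cells. If $q$ is even, we apply Lemma \ref{Lm:Cells} with $\xi=\eta=\zeta$ and $\nu=\nu'=1$, and then Lemma \ref{Lm:Subsquare} to each of the subsquares. This yields a transversal of $Q$.

Let $q$ be odd. The autotopisms consisting of isometries form the group $\mathrm{Spin}_8^+(q)$, whose image is $P\Omega_8^+(q)\le\Gamma(\ov Q)$, cf.~\cite{Hall,NV}. They therefore lift to $\Gamma(Q)$. All subgroups of $Z$ are normal in $Q$, so the stabilizer in $\Gamma(Q)$ of a coset of $Z$ acts on that coset as a $2$-group. Let $\widetilde U$ be a Sylow $p$-subgroup of the preimage of $U$. It follows that the preimage of a cell splits into $|Z|$ orbits of $\widetilde U$, each mapping bijectively onto the cell. We call them \emph{sheets}.

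If one triple of $\cT$ lifts to three given sheets then, by transitivity, all triples of $\cT$ do. These three sheets can then be covered, because the subsquares of Lemma \ref{Lm:Cells} have odd order. Such triples of sheets form a latin square isotopic to a block of $Z$, hence to a cyclic group by Corollary \ref{Cr:Blocks}.

For unipotent $g$, lift $\Phi(g,1,1)$ to a $p$-element that normalizes $\widetilde U$. Together with $\widetilde U$ it generates a $p$-group that preserves all cells of rows and of symbols, so it preserves all their sheets. The group generated by these lifts is transitive on the cells of columns in each coset of $M^*(q)$. The other two arguments of $\Phi$ behave analogously.

In every class and every coset of $M^*(q)$, choose a base cell and give its sheets distinct labels. Transfer the labels to each of the other cells of that class and coset by one element of the appropriate group just described. If three base sheets can be covered, then so can any three sheets with the same labels. Every label is carried by $(q^2-1)/2$ sheets, and this number is divisible by $4$.

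The quotient by $M^*(q)$ has one triple or four. For each of them, consider the cyclic square formed by the sheets of the three base cells, and list its triples $(i,i,2i)$ and $(i,i+1,2i+1)$, $i\in\mathbb Z_{|Z|}$. The combined list uses every label twice in the first case and four times in the second. Repeating it $(q^2-1)/4$ or $(q^2-1)/8$ times, we can use every sheet exactly once. So $Q$ has a transversal, a contradiction.
\end{proof}

\section{Covering double cosets in loops of Chein type}\label{Sc:Tetra}

From now on $\ov Q=M(G,2)$ with $G$ nonabelian simple. Let $N$ be the preimage of $G$. It is a group by Lemma \ref{Lm:Group}. Since $G$ is perfect, $Z$ is central in $N$, the group $K=N'$ is perfect, and $N=KZ$.

\subsection{The tetrahedron}

The next lemma writes out the cyclic extension $Q$ of $N$; compare \cite{Chein,Gagola}.

\begin{lem}\label{Lm:Tetra}
The lines of $Q$ can be identified with six copies $N_{ij}$ of $N$, $1\le i<j\le4$, so that the triples are the solutions $x_{ij}\in N_{ij}$ of the four equations
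\begin{equation}\label{Eq:Faces}
    x_{12}x_{23}=x_{13},\quad x_{23}x_{34}=x_{24},\quad x_{12}\alpha(x_{24})=x_{14},\quad\beta(x_{13})x_{34}=x_{14}.
\end{equation}
Here $\alpha$, $\beta$ are permutations of $N$ that preserve every coset of $Z$ and commute with left and right multiplications by $K$.
\end{lem}
\begin{proof}
Let $u\notin N$ and $f=T_u|_N$. Then $f(x)=x\m\nu(x)$ with $\nu(x)\in Z$, and $\nu(twt)=\nu(t)^2\nu(w)$. By \eqref{Eq:Comm}, for $k\in K$ the quotient $\nu(wk)\nu(w)\m$ is independent of $w$. It defines a homomorphism $K\to Z$, which must be trivial. As $\nu$ also preserves powers, it is a homomorphism. Thus $f$ is an antiautomorphism and $\alpha(x)=f(x\m)$ is an automorphism that is trivial on $K$ and on $N/Z$.

Every element outside $N$ is a $2$-element, hence the cube of an element outside $N$. By Lemma \ref{Lm:DV}, for $x,y\in N$ we have $x\circ_{u^{\pm1}}y=yx$ and
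\begin{displaymath}
    ux\cdot y=u(yx),\qquad x\cdot yu=uf\m(yx),\qquad ux\cdot yu=f(xy)u^2.
\end{displaymath}
Write the rows as $x_{12}$ and $ux_{34}$, the columns as $x_{23}$ and $x_{14}\m u$, and the symbols as $x_{13}$ and $ux_{24}$. We obtain \eqref{Eq:Faces} with $\beta(x)=\alpha\m(xu^{-2})$.
\end{proof}

We refer to the four equations as the \emph{faces} $123$, $234$, $124$ and $134$. A subset of $N$ is \emph{coverable} if some set of triples covers its six copies. Our goal is to show that $N$ is coverable. Lemma \ref{Lm:Subsquare}, applied to the very good loop $M(H/Z,2)$, gives:
\begin{equation}\label{Eq:H}
    \text{if $Z\le H<N$ and $|H/Z|$ is even, then $H$ is coverable.}
\end{equation}

\subsection{Batches}

Let $H$ be a good subgroup of $N$ and $\Omega=N/H$. We call the left cosets \emph{points} and write $o$ for the point $H$. The \emph{type} of an ordered pair $(a,b)$ of points is the double coset $a\m b$. A type $D$ has \emph{valency} $k_D=|D|/|H|$, and the points contained in $D$ form the \emph{suborbit} $\Delta_D$. The type is \emph{self-paired} if $D=D\m$, and it \emph{has a triangle} if $D\subseteq DD$. An edge $(x,z)$ between two copies of $N$ has \emph{color} $x\m z$.

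\begin{lem}\label{Lm:Coset}
Let $(a,b)$ have type $D$. For $\omega\in\Delta_D$ put $a_\omega=\{x\in a:x\m b=\omega\}$. These sets partition $a$. There is a bipartite graph $X_\omega$ from $a_\omega$ to $b$ that uses every color of $\omega$ once, has degree $k_D$ on $a_\omega$, and has degree $1$ on $b$.
\end{lem}
\begin{proof}
Let $k=k_D$ and let $S$ be the stabilizer of $(a,b)$ in $N$. It is regular on $a_\omega$ and has $k$ regular orbits $Sz_1,\dots,Sz_k$ on $b$. Fix $x\in a_\omega$. A triple $(s,t,st)$ of $S$ gives the edge $(sx,stz_i)$ of color $x\m tz_i$. If $S$ is good, we use a transversal of $S$ for every $i$.

If $S$ is bad then $k$ is even, since $H$ is good. In the cyclic group $S/O(S)$, the triples $(2j,-j,j)$ use all columns and symbols once and the even rows twice. The triples $(2j+1,-j,j+1)$ do the same with the odd rows. Both families lift to $S$ through blocks of odd order, and we use each of them for half of the indices $i$.
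\end{proof}

The union of the graphs $X_\omega$ is $k_D$-regular, so it splits into $k_D$ perfect matchings. We fix such a splitting and call the color sets of these matchings the \emph{batches} of $D$. They partition $D$. By left translation, each batch is the color set of a perfect matching from $a$ to $b$ for every pair $(a,b)$ of type $D$.

The following consequence is essentially \cite[Corollary 15]{Wilcox}, which goes back to \cite[Theorem 1]{HP}.

\begin{cor}\label{Cr:Three}
If $D_1,D_2,D_3$ are types of equal valency and $D_3\subseteq D_1D_2$, then the rows $D_1$, the columns $D_2$ and the symbols $D_3$ can be covered in the table of $N$.
\end{cor}
\begin{proof}
The pairs of type $D_2$ form a nonempty regular bipartite graph from $\Delta_{D_1}$ to $\Delta_{D_3}$. Take a perfect matching and assign the batches of $D_2$ to its edges.
\end{proof}

\subsection{Balanced pairings}

For the rest of this section $H$ is good and contains $Z$. Then $K$ is transitive on the pairs of each type. Let $\cD$ be a set of types closed under inversion and $\Delta=\bigcup_{D\in\cD}\Delta_D$. Every pair of a pairing of $\Delta$ gives two ordered pairs. The pairing is \emph{balanced} if exactly $k_D$ of these ordered pairs have type $D$, for every $D\in\cD$.

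\begin{prop}\label{Pr:Cone}
Suppose that $\Delta$ has a balanced pairing. Let $\cA\subseteq\Delta$, $m_D=|\cA\cap\Delta_D|$, and let $\pi:\cA\to\Delta\setminus\cA$ be a bijection. Suppose that for every $D\in\cD$ we have $m_D+m_{D\m}=k_D$ and exactly $m_D$ of the pairs $(a,\pi a)$ have type $D$. Then $\bigcup\cD$ is coverable.
\end{prop}
\begin{proof}
On the face $234$, join every $a\in\cA$, taken in $N_{23}$, to $\pi a$, taken in $N_{24}$, using a new batch each time. This leaves the points of $\Delta\setminus\cA$ in $N_{23}$, the points of $\cA$ in $N_{24}$, and $m_D$ batches of every type $D\m$ in $N_{34}$.

Write $a^v$ for the copy of a point $a$ in $N_{1v}$. We regard a triple on the face $1vw$ as an edge between $N_{1v}$ and $N_{1w}$ that uses a line of $N_{vw}$. Since $\alpha$ and $\beta$ preserve every point, the graphs $X_\omega$ and the batches are available on all three faces. Left multiplication by $K$ on $N_{12}\cup N_{13}\cup N_{14}$ maps an edge to an edge that uses the same line.

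For $(a,b)$ of type $D$, let $X^3(a,b)$ be the union of the graphs $X_\omega$ with $\omega\in\Delta_D\setminus\cA$, drawn from $a^2$ to $b^3$. Let $X^4(a,b)$ be the union of those with $\omega\in\Delta_D\cap\cA$, drawn from $a^2$ to $b^4$. Their vertex sets in $a^2$ are complementary sets $P^3(a,b)$ and $P^4(a,b)$, and $gP^v(a,b)=P^v(ga,gb)$ for $g\in K$.

For every $D\in\cD$ choose one pair $(a,b)$ of type $D$. Form a graph from $X^3(a,b)$, the $m_D$ remaining batches of $D\m$ drawn from $b^3$ to $a^4$, and $X^4(b,a)$. It has the shape
\begin{equation}\label{Eq:Path}
    P^3(a,b)\ \text{---}\ b^3\ \text{---}\ a^4\ \text{---}\ P^4(b,a),
\end{equation}
so it is bipartite. The degree is $k_D$ at both ends, $(k_D-m_D)+m_D$ on $b^3$, and $m_D+m_{D\m}$ on $a^4$. Hence the graph splits into $k_D$ perfect matchings. Translate them by elements of $K$ to the $k_D$ ordered pairs of type $D$ in the balanced pairing.

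All remaining lines of $N_{23}$, $N_{24}$ and $N_{34}$ in $\bigcup\cD$ are now used once. For a pair $\{a,b\}$ of the pairing, the vertex sets \eqref{Eq:Path} of its two orderings partition the union of the six sets $a^v$, $b^v$.
\end{proof}

Two disjoint ordered pairs $(a,b)$, $(a',b')$ of the same type are \emph{twins} if $a,a'$ lie in one suborbit and $b,b'$ lie in one suborbit.

\begin{cor}\label{Cr:Pairing}
Let all types in $\cD$ have even valency. If $\Delta$ has a balanced pairing in which the pairs whose type is not self-paired are grouped into twins, then $\bigcup\cD$ is coverable. In particular, a self-paired type $D$ is coverable if $\Delta_D$ can be split into pairs of type $D$.
\end{cor}
\begin{proof}
For twins $(a,b)$, $(a',b')$, put $a$ and $b'$ into $\cA$. An even number of points remains in every suborbit, so we can pair them within suborbits. Add to $\cA$ a common section of this pairing and of the rest of the balanced pairing. Let $\pi a$ be the partner of $a$ in the balanced pairing. Proposition \ref{Pr:Cone} applies with $m_D=k_D/2$.
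\end{proof}

\subsection{Types of odd valency}

A self-paired type of odd valency cannot be handled by Proposition \ref{Pr:Cone}. We offer two remedies.

\begin{lem}\label{Lm:Index2}
Suppose that $H$ has a good subgroup $H_0\ge Z$ of index $2$. Then every self-paired type $D$ that has a triangle is coverable.
\end{lem}
\begin{proof}
First suppose that $D$ is a single double coset of $H_0$. As in Corollary \ref{Cr:Three}, there is a permutation $\pi$ of $\Delta_D$ with all $(a,\pi a)$ of type $D$. Every point $a$ consists of two cosets $a'$, $a''$ of $H_0$. Apply Corollary \ref{Cr:Pairing} to $H_0$ and the pairs $\{a',(\pi a)''\}$.

Otherwise $(H/H_0)^2$ permutes the double cosets of $H_0$ in $D$ transitively, with a proper stabilizer. Since $D=D\m$, the stabilizer is invariant under swapping the coordinates, so it lies in the diagonal. Let $t\in H\setminus H_0$. Then $D=D^0\sqcup D^1$, where left and right multiplications by $t$ swap the two halves, and each half is either one double coset of $H_0$ or two that are conjugate under $t$.

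Take a relation $xy=z$ in $D$, and name the halves so that the superscripts of $x,y,z$ add up to $0$ in $\F_2$. Multiplying by $t$ on either side, we get such a relation in $D^i\times D^j\times D^{i+j}$ for all $i,j\in\F_2$. Corollary \ref{Cr:Three} for $H_0$, applied to this relation and if necessary to its $t$-conjugate, covers $(D^i,D^j,D^{i+j})$. Now use the superscripts $(0,0,0)$, $(1,0,1)$, $(1,0,1)$ and $(1,1,0)$ in the four equations \eqref{Eq:Faces}, in this order.
\end{proof}

\begin{prop}\label{Pr:Odd}
Let $H$ be very good and let all types be self-paired. Suppose that exactly one type $D_*\ne H$ has odd valency, and that this valency is $k=4j-1$. Let $E$ be a type of even valency and $F$ any type. Let $y\in D_*$ and $z\in F$ be commuting involutions of $K$ such that $|Vo|=4$, where $V=\langle y,z\rangle$. Suppose that:
\begin{enumerate}
\item[(a)] $\Omega$ can be partitioned into $j$ translates of $Vo$ and into pairs, with $k_D/2$ pairs of every type $D$ of even valency,
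\item[(b)] $\Omega$ has a pairing with $t_D$ pairs of every type $D$. Here we start from $t_H=0$, $t_{D_*}=k$ and $t_D=k_D/2$ for the other types, and then add $1$ to $t_E$ and subtract $2j$ from $t_F$.
\end{enumerate}
Then $N$ is coverable.
\end{prop}
\begin{proof}
Pair the points within $\Delta_{D_*}\cup\{o\}$ and within every other suborbit. Let $\cA$ be a common section of this pairing and of the pairing (b), with $o\notin\cA$. Use the pairing (b) on the face $234$ as in Proposition \ref{Pr:Cone}, and keep the notation of that proof. The unused batches in $N_{34}$ are the single batch $H$ and $k_D/2$ batches of every type of even valency, except that there is one batch fewer of $E$ and there are $2j$ more of $F$. The pairs of (a) of type $D\ne E$ are treated exactly as before.

Let $(a,b)$ have type $E$. Each of $X^3(a,b)$ and $X^4(a,b)$ has degree $k_E$ on its vertices in $a^2$ and degree $k_E/2$ on the other side. Splitting the former vertices in two and applying K\"onig's Theorem, we find spanning subgraphs with degrees $2$ and $1$. Together with the batch $H$ drawn from $b^3$ to $b^4$, they form a $2$-regular bipartite graph on $a^2\cup b^3\cup b^4$. Its two perfect matchings, translated to the two orderings of one pair of type $E$, take care of that pair. What remains of $X^3$ and $X^4$ gives a $(k_E-2)$-regular graph of shape \eqref{Eq:Path}, which serves the other pairs of type $E$.

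The lines of $N_{23}\cup N_{24}\cup N_{34}$ still unused are used once by the following edges: $X^3(o,yo)$, $X^4(o,yo)$, the batch $H$ from $o^2$ to $o^3$, and $2j$ batches of $F$ from $o^3$ to $(zo)^4$. Let $Y$ be the union of the $V$-translates of these edges. It is a graph on the twelve sets $a^v$, $a\in Vo$, and $V$ acts freely on it. It is bipartite, with one side
\begin{displaymath}
    o^2\cup(yo)^2\cup(zo)^3\cup(yzo)^3\cup(zo)^4\cup(yzo)^4,
\end{displaymath}
and $z$ swaps the sides. The quotient multigraph $Y/V$ has three parts, with degrees $k+1$, $(2j-1)+1+2j$ and $2j+2j$. So it is $4j$-regular. It suffices to lift every edge of $Y/V$ to one edge of $Y$ so that the result is $j$-regular. Indeed, we then get $j$ perfect matchings, one for each translate of $Vo$ in (a).

We first arrange that every component of $Y/V$ has an even number of edges from the batches $H$ and $F$. These batches are perfect matchings between the parts. So a component has the same number $c$ of vertices in each part, and it has $(1+2j)c$ such edges. The stabilizer $S$ of $(o,yo)$ has odd index in $H$, so it is very good. Choose a transversal $\{(s,s\m\theta(s),\theta(s))\}$ of $S$ and an involution $t\in S$. In constructing $X^4(o,yo)$ by Lemma \ref{Lm:Coset}, use this transversal for all $\omega$ and $i$, except that for one $\omega$ and $i=1$ we replace $\theta(s)$ by $\theta(s)t$. There are $2j\ge2$ values of $\omega$. An unexceptional one connects $sz_1,\dots,sz_k$ for every $s\in S$, and the exceptional one connects $stz_1$ to $sz_2$. Hence the involution $sz_i\mapsto stz_i$ preserves components, and $c$ is even.

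Now consider the double cover $Y/\langle z\rangle\to Y/V$, with one layer over $\{o,zo\}$ and one over $\{yo,yzo\}$. The edges from $H$ and $F$ stay in a layer and the other edges change it. Follow an Euler circuit of each component and lift its edges in turn, starting every lift in the layer opposite to the one where the previous lift ended. By the parity just arranged, this rule also holds between the last edge and the first. So the lifts form a $2j$-regular graph. Orient it with all in-degrees and out-degrees equal to $j$, and lift every edge to the edge of $Y$ whose tail lies in the first side. The result is $j$-regular.
\end{proof}

\section{Loops of Chein type have transversals}\label{Sc:Simple}

We now go through the finite simple groups $G$. In each case we name a subgroup of $G$ and let $H$ be its preimage in $N$. The preimage of a very good subgroup is very good. When $|H/Z|$ is even, the type $H$ is coverable by \eqref{Eq:H}.

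\subsection{Groups of Lie type}

See \cite{Carter} for the standard facts. The Tits group is left to Subsection \ref{Ss:Sporadic}. We regard $Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $PSL_2(9)$, $PSU_3(3)$ and $PSL_2(8)$. The next lemma is a variant of \cite[Lemma 18]{Wilcox}.

\begin{lem}\label{Lm:Parabolic}
Let $G$ be of Lie type in characteristic $p$, let $P=H/Z$ be parabolic, and let $D\ne H$ be self-paired. Then $(a,xa)$ has type $D$ for some $a\in\Delta_D$ and $x\in O_p(P)$.
\end{lem}
\begin{proof}
The shortest Weyl group element $w$ representing $D$ is an involution. By \cite{Richardson}, it is the longest element of the Weyl group of a Levi subgroup $L$ containing the standard torus, and it negates all roots of $L$. So the stabilizers in $L$ of $o$ and $a=wo$ are opposite parabolic subgroups of $L$. Since $L$ is transitive on such opposite pairs, all opposite pairs in the orbit $Lo$ have type $D$. Some point of $Lo$ is opposite to both $o$ and $a$, cf.~\cite[3.30]{Tits}. It has the form $xa$ with $x\in O_p(P\cap L)\le O_p(P)$.
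\end{proof}

\begin{lem}\label{Lm:Lie}
If $G$ is of Lie type then $N$ is coverable.
\end{lem}
\begin{proof}
First let $p=2$ or let the rank be at least two. We choose a maximal parabolic subgroup $P$. In rank one and in ${}^2F_4(q)$ any choice will do. Otherwise we take the stabilizer of a $2$-space in linear groups, of an isotropic point in unitary groups, of a totally singular $2$-space in symplectic groups and in orthogonal groups of dimension at least $7$, and of a long root subgroup in exceptional groups.

All types are then self-paired. Indeed, the corresponding action of the Weyl group is on the vertices of a polygon, on $2$-subsets, on $\{\pm e_i\}$, on $\{\pm e_i\pm e_j\}$, or on the long roots of an exceptional root system. In each of these actions any two points can be swapped. (In the last one, orbits on pairs are determined by the inner product.)

Let $p=2$ and $D\ne H$. Then $P$ contains a Sylow $2$-subgroup of $G$, so it is very good. By Lemma \ref{Lm:Parabolic}, the pairs of type $D$ form a nonempty graph on every orbit of $O_2(P)$ in $\Delta_D$. Its components are vertex-transitive of $2$-power order, so they have perfect matchings. Corollary \ref{Cr:Pairing} applies.

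Let $p$ be odd. The quadratic character of $\F_q^*$ defines a subgroup $P_0$ of index $2$ in $P$. We apply it to the determinant on the $2$-space, to the norm of the eigenvalue on the isotropic point, or to the scalar by which $P$ acts on the long root subgroup. The group $P_0$ contains a copy of $SL_2(p)$ or $PSL_2(p)$ from a Levi factor, so it is very good. Lemmas \ref{Lm:Parabolic} and \ref{Lm:Index2} apply.

\medskip
Next let $p$ be odd and let $G$ be $PSU_3(q)$, ${}^2G_2(q)$, or $PSL_2(q)$ with $q\equiv1\pmod4$. The preimage of a Borel subgroup is $UT$, where $U\le K$ is a $p$-group and $T/Z$ is cyclic of even order. So $T$ is abelian, and both $T$ and $UT$ are coverable. The rest of $N$ is the disjoint union of the sets $D_t=UtnU$, $t\in T$, where $n\in K$ normalizes $T$. They all have size $|U|^2$.

Take a relation $xy=z$ in $K\setminus UT$ and multiply it by elements of $T$ on both sides. This gives $c\in T\cap K$ with $D_{stc\m}\subseteq D_sD_t$ for all $s,t\in T$. Replacing $n$ by $cn$, we get $D_{st}\subseteq D_sD_t$. Moreover, $\alpha(D_t)=D_{\alpha(t)}$ and $\beta(D_t)=D_{\beta(t)}$. Hence Corollary \ref{Cr:Three} for $U$, applied to every triple of a cover of $T$, shows that $N\setminus UT$ is coverable.

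\medskip
Finally let $G=PSL_2(q)$ with $q\equiv3\pmod4$. Let $H/Z$ be the centralizer of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, a very good dihedral group of order $q+1$. Conjugation by $s=\operatorname{diag}(1,-1)$ preserves it. Any two involutions of $G$, represented by matrices $v,v'$, are swapped in $PGL_2(q)$ by whichever of $v\pm v'$ is invertible. Therefore $D\m\in\{D,D^s\}$ for every type $D$.

The upper triangular subgroup $B$ has odd order and is regular on $\Omega$, so we identify $\Omega$ with $B$. The pair $(b,b\m)$ has the type containing $b^{-2}$. Hence the pairs $\{b,b\m\}$ form a balanced pairing of $B\setminus1$. Let $U\cong(\F_q,+)$ be the unipotent radical of $B$. Let $\cA_1$ be a union of nontrivial cosets of $U$, one from each pair of mutually inverse cosets, and let $\cA_2\subseteq U$ consist of the nonzero squares. The set $\cA=\cA_1\cup\cA_2$ contains exactly one of $b$, $b\m$ for every $b\ne1$, so $m_D+m_{D\m}=k_D$.

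As $-1$ is a nonsquare, there are nonzero squares $\lambda,\mu$ with $1+\lambda+\mu=0$. Put $\pi b=b\m$ on $\cA_1$ and $\pi t=t+\lambda t=-\mu t$ on $\cA_2$. The elements $a\m\pi(a)$ run through $\cA_1'\cup\cA_2$, where $\cA_1'=\{b^{-2}:b\in\cA_1\}$. Each of $\cA_1$, $\cA_1'$ is $s$-invariant and contains exactly one of $b$, $b\m$ for every $b\notin U$. Since $D\m\in\{D,D^s\}$, each contains exactly half of $\Delta_D\setminus U$. So Proposition \ref{Pr:Cone} applies to the set of all types other than $H$.
\end{proof}

\subsection{Pairings with prescribed types}

Let $n=|\Omega|$ and let $r$ be the number of types. Let $m$ be a lower bound for the dimensions of the nontrivial irreducible constituents of the real permutation module $\mathbb R\Omega$. Put
\begin{displaymath}
    h(k)=\frac{n}{1+\sqrt{mk/(n-k)}}.
\end{displaymath}

\begin{lem}\label{Lm:Mixing}
Let $D$ have valency $k$, and let $X,Y,W\subseteq\Omega$.
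\begin{enumerate}
\item[(i)] If $|X|,|Y|>\min(h(k),n/2)$ then $X\times Y$ contains a pair of type $D$. In particular, $D$ has a triangle if $k>h(k)$.
\item[(ii)] If $d(a)$ is the number of $b\in W$ with $(a,b)$ of type $D$, then
\begin{displaymath}
    \sum_{a\in\Omega}\Bigl(d(a)-\frac{k|W|}n\Bigr)^2\le\frac{k(n-k)|W|(n-|W|)}{mn}.
\end{displaymath}
\end{enumerate}
\end{lem}
\begin{proof}
This is the usual expander mixing argument, cf.~\cite{BH}. Let $M$ be the adjacency matrix of $D$. On vectors with zero sum, $M^TM$ has trace $k(n-k)$, and its eigenspaces have dimension at least $m$. So $M$ has norm at most $\lambda=\min(k,\sqrt{k(n-k)/m})$ there, which gives (ii). If $|X|=|Y|=x$ and $X\times Y$ has no pair of type $D$, then $kx^2/n\le\lambda x(1-x/n)$. Thus $x\le n\lambda/(k+\lambda)$, which gives (i).
\end{proof}

Fix a self-paired type $E$ of valency $e$, and call two points \emph{neighbors} if they form a pair of type $E$. For a number $w$ with $ew/n>h(e)+4$ put
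\begin{displaymath}
    b_0=\frac{e(n-e)w(n-w)}{mn\,(ew/n-h(e)-4)^2}.
\end{displaymath}
Let $b=b_0$ if all types are self-paired, and $b=b_0+2r^2$ otherwise. A point is \emph{poor} for $W$ if it has at most $h(e)+4$ neighbors in $W$. Since $b_0$ decreases with $w$, Lemma \ref{Lm:Mixing}(ii) shows:
\begin{equation}\label{Eq:Poor}
    \text{if $|W|\ge w$ then at most $b_0$ points are poor for $W$.}
\end{equation}

\begin{lem}\label{Lm:Greedy}
Let $W\subseteq\Omega$. For every $\{D,D\m\}$ with $D\ne H$ prescribe a number of pairs, even if $D\ne D\m$, so that these numbers add up to $|W|/2$ and the number for $E$ is at least $w/2$. Declare some of the sets $\{D,D\m\}$, including $\{E\}$, to be large. Suppose that:
\begin{enumerate}
\item[(a)] every point of $W$ has more than $h(e)$ neighbors in $W$,
\item[(b)] $h(k_D)+b<w$ for every large type $D$,
\item[(c)] the pairs prescribed for the large types account for more than $n/2+b$ points.
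\end{enumerate}
Then $W$ has a pairing with the prescribed numbers, in which the pairs whose type is not self-paired are grouped into twins.
\end{lem}
\begin{proof}
Consider any matching by neighbors, and two unmatched points each having more than $h(e)$ matched neighbors. By Lemma \ref{Lm:Mixing}(i), there is an edge between the two sets of partners of these neighbors. So the two points are joined by an augmenting path of length $3$ or $5$. In view of (a), a maximum matching of $W$ is therefore perfect.

We remove the pairs of types other than $E$ from $W$ step by step, the large types last, while keeping a perfect matching of the remaining set. Suppose that a pair of type $D$ is needed. Let $X$ be the set of remaining points whose partner is not poor for the remaining set. By \eqref{Eq:Poor}, and by (b) or (c),
\begin{displaymath}
    |X|>\min(h(k_D),n/2)+b-b_0.
\end{displaymath}
So $X$ contains a pair of type $D$. If $D\ne D\m$ then $X$ contains $r^2+1$ disjoint such pairs, and two of them are twins. Remove the pair or the twins. At most four points become unmatched, and each retains more than $h(e)$ neighbors. Match any of them that are neighbors to each other, and restore a perfect matching by augmenting paths. At the end, the matching supplies the pairs of type $E$.
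\end{proof}

\subsection{Alternating and sporadic groups}\label{Ss:Sporadic}

We take subgroups, character degrees and permutation characters from \cite{Atlas}. The actions of sporadic groups used below are multiplicity-free, and their valencies are recorded in the database described in \cite{Muller}; for low rank see also \cite{BvM,PS}.

\begin{lem}\label{Lm:Small}
If $G$ is alternating, a Mathieu group, $HS$, $Co_3$, $Co_2$, $Ru$ or $J_2$, then $N$ is coverable.
\end{lem}
\begin{proof}
The group $A_5$ is of Lie type. In the other cases we use Lemma \ref{Lm:Index2}. Let the alternating and Mathieu groups act on $2$-subsets, with $H_0/Z$ the very good stabilizer of two points. The $4$-transitive groups have two types other than $H$, and both are self-paired and have triangles. In $M_{22}$ the valencies are $30$, $40$ and $160$. Three disjoint $2$-subsets of a hexad give a triangle for the first type, three $2$-subsets with a common point give one for the second, and $160>n/2$.

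For the other five groups we use the following actions.
\begin{displaymath}
\begin{array}{llrl}
    G&H/Z&n&\text{valencies}\\ \hline
    HS&U_3(5){:}2&176&1,\ 175\\
    Co_3&McL{:}2&276&1,\ 275\\
    Co_2&U_6(2){:}2&2300&1,\ 891,\ 1408\\
    Ru&{}^2F_4(2)'.2&4060&1,\ 1755,\ 2304\\
    J_2&3.A_6.2&280&1,\ 36,\ 108,\ 135
\end{array}
\end{displaymath}
The visible subgroups of index $2$ are very good, and all types are self-paired. Here $m\ge14$, so every type of valency at least $n/3$ has a triangle by Lemma \ref{Lm:Mixing}(i). The type of valency $36$ gives a strongly regular graph with parameters $(280,36,8,4)$, cf.~\cite{BvM}, so it has a triangle, too.
\end{proof}

The remaining seventeen groups are listed in Table \ref{Tb:Sporadic}. The Tits group acts on the points of its generalized octagon, with valencies $1,10,80,640,1024$. The first of the large valencies in each row is $e$. We take $w=e$, except that $w=120$ for $J_1$. The last two columns give upper bounds for $h(k_D)/n$ over the large types $D$, and for $b/n$. Equal valencies occur only in $Th$, $He$ and $J_3$, never for $e$, and in these three rows $b$ includes the term $2r^2$.

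In $J_3$, the value of $m$ comes from the permutation character. In the other rows it is the least degree of a nontrivial character of $G$, doubled for ${}^2F_4(2)'$ and $He$, whose characters of smaller degree are not real.

\begin{table}[ht]
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{llrrrlll}
$G$&$H/Z$&$n$&$r$&$m$&large valencies&$h/n$&$b/n$\\ \hline
${}^2F_4(2)'$&$2.[2^8].5.4$&1755&5&52&1024&.11&.03\\
$McL$&$U_4(3)$&275&3&22&162, 112&.21&.09\\
$Suz$&$2^{1+6}.U_4(2)$&135135&9&143&55296, 46080&.11&.08\\
$Fi_{22}$&$2^{10}{:}M_{22}$&142155&8&78&78848&.10&.02\\
$Fi_{23}$&$2.Fi_{22}$&31671&3&782&28160&.02&.01\\
$Co_1$&$2^{11}{:}M_{24}$&8292375&6&276&4145152, 2637824&.09&.01\\
$Ly$&$3.McL{:}2$&9606125&5&2480&7185024&.02&.01\\
$J_4$&$2^{11}{:}M_{24}$&173067389&7&1333&82575360, 54405120&.04&.01\\
$Th$&$2^5.L_5(2)$&283599225&11&248&106659840, 63995904 (twice)&.11&.06\\
$\mathbb B$&$2^{1+22}.Co_2$&$\approx1.17\cdot10^{13}$&10&4371&$\approx0.571n$&.02&.01\\ \hline
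$He$&$S_4(4){:}2$&2058&5&102&1360&.07&.03\\
$J_3$&$L_2(16){:}2$&6156&8&323&2040, 1360 (twice)&.10&.14\\
$O'N$&$L_3(7){:}2$&122760&5&10944&52136, 6384, 5586&.05&.01\\
$HN$&$2.HS.2$&1539000&9&133&739200, 354816&.14&.03\\ \hline
$J_1$&$L_2(11)$&266&5&56&132, 110&.14&.14\\
$Fi_{24}'$&$Fi_{23}$&306936&3&8671&275264&.01&.01\\
$\mathbb M$&$2.\mathbb B$&$\approx9.72\cdot10^{19}$&9&196883&$\approx0.662n$&.01&.01
\end{tabular}
\medskip
\caption{Actions used in Lemma \ref{Lm:Sporadic}.}\label{Tb:Sporadic}
\end{table}

\begin{lem}\label{Lm:Sporadic}
If $G$ is one of the groups in Table \emph{\ref{Tb:Sporadic}} then $N$ is coverable.
\end{lem}
\begin{proof}
In every row $H/Z$ is very good. In every use of Lemma \ref{Lm:Greedy} below, conditions (b) and (c) can be read off the table. Condition (a) follows from $e-|\Omega\setminus W|>h(e)$, except in $O'N$. There $W$ is a union of suborbits, so the points of $W$ violating (a) also form a union of suborbits. There are fewer than $5586$ of them by \eqref{Eq:Poor}, hence none.

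\medskip
In the first ten rows, all types other than $H$ have even valency. Lemma \ref{Lm:Greedy} gives a balanced pairing of $W=\Omega\setminus\{o\}$, and Corollary \ref{Cr:Pairing} applies.

\medskip
In the next four rows, exactly one type $D_*\ne H$ has odd valency, namely $425$, $85$, $58653$ and $5775$, respectively. Lemma \ref{Lm:Greedy} and Corollary \ref{Cr:Pairing} apply to $W=\Omega\setminus(\Delta_{D_*}\cup\{o\})$. By Lemma \ref{Lm:Index2}, it remains to find a triangle for $D_*$.

In $He$ and $O'N$ the valency $k$ of $D_*$ satisfies $k>h(k)$. In $J_3$, a subgroup $2^4{:}(3\times A_5)$ meets $H/Z$ in a subgroup of index $6$ and is $2$-transitive on the orbit of $o$. Two points of this orbit have a stabilizer of order at least $96=|H/Z|/85$. As $85$ is the least valency above $1$, all pairs in the orbit have type $D_*$. In $HN$, the points are the involutions of class $2A$, and $D_*$ corresponds to the pairs with product in $2B$. Three disjoint double transpositions in $A_{12}<HN$ form a triangle.

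\medskip
In the last three rows we use Proposition \ref{Pr:Odd}. The Schur multipliers have odd order, so $K\cong G$. The unique odd valency $k>1$ is $11$, $31671$ and $11707448673375$, respectively, and $k+1=4j<n/4$. We first find $y$ and $z$.

In $J_1$, the setwise stabilizer of a pair $\{o,a\}$ of type $D_*$ is $2\times A_5$. Let $y$ be a noncentral involution of this group that swaps $o$ and $a$. Its centralizer is a different group $2\times A_5$, so it contains an involution $z$ that moves the pair. The valencies above $1$ are $11$, $12$, $110$ and $132$. So whatever the type $F$ is, we have $t_F\ge0$ and $2t_E\ge120$, and the large types account for at least $230$ points.

In $Fi_{24}'$, the points are the $3$-transpositions of $Fi_{24}$, and $D_*$ corresponds to commuting pairs. In a subgroup $S_8$ generated by $3$-transpositions, take
\begin{displaymath}
    o=(1\,2),\qquad y=(1\,3)(2\,4)(5\,7)(6\,8),\qquad z=(1\,5)(2\,6)(3\,7)(4\,8).
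\end{displaymath}
Then $F=D_*$ and $t_F=k-2j>0$.

In $\mathbb M$, the points are the involutions of class $2A$, and $D_*$ corresponds to the pairs with product in $2B$. In $A_{12}<HN<\mathbb M$ take
\begin{displaymath}
    o=(1\,2)(3\,4),\qquad y=(1\,5)(2\,6)(3\,7)(4\,8)(9\ 10)(11\ 12),\qquad z=(1\,9)(5\ 10).
\end{displaymath}
Then $F$ corresponds to a product of order $3$. Its valency exceeds $10^{15}$ and is smaller than $e$, so $t_F>0$ and $F\ne E$.

By averaging over $G$, any set of fewer than $n/4$ points is avoided by some translate of $Vo$. So there are $j$ disjoint translates. Lemma \ref{Lm:Greedy}, applied to their complement, yields condition (a) of Proposition \ref{Pr:Odd}. Applied to $\Omega$, it yields condition (b).
\end{proof}

\section{Good Moufang loops have transversals}\label{Sc:Main}

A \emph{Sylow $2$-subloop} of a Moufang loop $Q$ is a subloop of order $|Q|_2$. Such subloops always exist \cite{GZ}.

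\begin{thm}\label{Th:Main}
The following conditions are equivalent for a finite Moufang loop $Q$:
\begin{enumerate}
\item[(i)] $Q$ has a complete mapping,
\item[(ii)] the Sylow $2$-subloops of $Q$ are trivial or noncyclic,
\item[(iii)] $Q$ has no normal subloop $N$ of odd order such that $Q/N$ is a nontrivial cyclic $2$-group.
\end{enumerate}
\end{thm}
\begin{proof}
Condition (ii) says that $Q$ is good. By Lemma \ref{Lm:Bad}, it is equivalent to (iii) and follows from (i).

Suppose that some good Moufang loop has no transversal, and let $Q$ be a smallest one. By Propositions \ref{Pr:Types} and \ref{Pr:Paige}, $Q$ is of Chein type. By the classification of finite simple groups, one of Lemmas \ref{Lm:Lie}, \ref{Lm:Small} and \ref{Lm:Sporadic} applies. Hence the subgroup of index $2$ in $Q$ is coverable, which means that $Q$ has a transversal, a contradiction.
\end{proof}

For a group $G$, a $\mathrm{GBRD}(4,3,|G|;G)$ is an array with four rows in which every column has three entries from $G$ and one blank. For any two rows $i\ne j$, the quotients $g_ig_j\m$ of their entries, taken over the columns in which neither is blank, must list every element of $G$ once.

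\begin{cor}\label{Cr:GBRD}
A $\mathrm{GBRD}(4,3,|G|;G)$ exists for every finite group $G$ of even order.
\end{cor}
\begin{proof}
The loop $M(G,2)$ is good, and its triples are given by \eqref{Eq:Faces} with $\alpha$ and $\beta$ trivial. A triple on a face can be written as $x_{ij}=g_ig_j\m$, which defines a column. The columns obtained from a transversal form the design.
\end{proof}

In a group, the translates of one transversal partition the table, so a complete mapping yields an orthogonal mate. This argument uses associativity, and we leave open:

\begin{prob}
Does the multiplication table of every good Moufang loop have an orthogonal mate?
\end{prob}

\end{document}
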